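# One count for the storage lower bounds of batch array codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong, Wang and Zhang proved lower bounds on the length of PIR and batch array codes with $m$ buckets and $k$ requests. They used one entropy argument for $k<m<2k$ and a much longer one for $m=k+2$. We replace both by a single short count, based on an elementary identity for three subspaces. The count gives a stronger bound. For fixed $m-k$, an explicit code shows that it determines the optimal storage per symbol of PIR array codes up to $O(k^{-3})$.

## 1. Introduction

A linear array code of length $N$ stores $N$ linear forms in $x_1,\dots,x_n\in\mathbb F$, distributed among $m$ buckets. Identify a form with its coefficient vector, so that $x_i$ corresponds to the unit vector $e_i$. Let $V_a\subseteq\mathbb F^n$ be the span of the forms in bucket $a$. Then
$$N\ge\sum_{a=1}^m\dim V_a .$$

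A set $R$ of buckets is a *recovery set* for $i$ if $e_i\in\sum_{a\in R}V_a$. Equivalently, $x_i$ is a linear combination of responses, one from each bucket of $R$, each computed linearly from the contents of that bucket.

The code is a *PIR array code* if every $i$ has $k$ disjoint recovery sets. It is a *batch array code* if every list $i_1,\dots,i_k$, with repetitions allowed, has disjoint recovery sets, one for each entry. Unused buckets can be added to any recovery set, so these definitions agree with those of [1], which ask for partitions. Write $N_P(n,k,m)\le N_B(n,k,m)$ for the minimum lengths of the two kinds of code.

### Previous results

The main theorems of Kong, Wang and Zhang [1, Theorems III.1, III.4 and III.8] are the lower bounds

$$N_P(n,k,m)\ge \frac{mn}{m-k+1}\qquad(m\ge k),\tag{A}$$

$$N_P(n,k,m)\ge\left(2k-m+\binom{m-1}{2k-m}^{-1}\right)n\qquad(k<m<2k),\tag{B}$$

$$N_P(n,k,k+2)\ge\left(k-2+\frac{4k+16}{3k^2+k+4}\right)n\qquad(k\ge3).\tag{C}$$

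I know of no later improvement of these bounds, and of no other proof of (B) or (C). For buckets of equal size, Blackburn and Etzion [2] had earlier bounded $k/m$ in terms of $n$ and the bucket size.

Bound (A) is easy. Bound (B) is proved in [1] by a conditional entropy argument, summed over all $(2k-m)$-sets of buckets. The proof of (C) is separate and takes several pages. It normalizes the "response matrices" of a shortest code and classifies both message symbols and stored symbols by recovery pattern. It then combines five counting identities with a long chain of entropy estimates.

### What is new

**Theorem 1.** *Let $1\le d<k$ and $m=k+d$. Over every field and for every $n$,*
$$N_P(n,k,m)\ \ge\ (k-d+\varepsilon)\,n,\qquad\text{where}\quad \varepsilon=\frac{d(k+3d-4)}{(m-1)(m-2)} .$$

Theorem 1 implies (B) and (C). It has the same coefficient as (B) when $m=k+1$, and a strictly larger coefficient in every other case of either bound.

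The whole proof is in Section 2. Its only tools are double counting and the formula
$$\dim X+\dim Y=\dim(X+Y)+\dim(X\cap Y).\tag{1}$$
Section 3 deduces (B) and (C) by arithmetic and records the short proof of (A).

Counting recovery sets of size one is standard [1, 2], and [1] also sums over triples of buckets. Identity (2) below is elementary, and the step involving $D$ is the three-space case of the formula in [3]. The new step is to count unit vectors in that identity. All its terms have positive sign, so each message symbol can be treated on its own.

The remaining parts are supplements, and the lower bounds do not depend on them. Section 4 shows that Theorem 1 is nearly sharp. The appendix gives a short proof of the probabilistic existence theorem of [1].

## 2. Proof of Theorem 1

**Step 1: an identity.** For subspaces $A,B,C$ of $\mathbb F^n$, put
$$S=A+B+C,\qquad D=(A+B)\cap(B+C)\cap(C+A).$$
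Then
$$2(\dim A+\dim B+\dim C)=2\dim S+\dim D+\dim(A\cap B)+\dim(B\cap C)+\dim(C\cap A).\tag{2}$$

Indeed, let $P=A+B$, $Q=B+C$ and $R=C+A$. We have $P+Q=S$. Also $(P\cap Q)+R=S$, because $B\subseteq P\cap Q$. Two uses of (1) give
$$\dim P+\dim Q+\dim R=2\dim S+\dim D .$$
Expanding the three terms on the left by (1) gives (2).

**Step 2: count unit vectors.** Take a PIR array code. Let $T$ be a set of three buckets, with spaces $A,B,C$. Give each index $i$ a *score* on $T$:

- two points if $e_i\in S$;
- one point for each of $D$, $A\cap B$, $B\cap C$, $C\cap A$ that contains $e_i$.

A subspace of dimension $r$ contains at most $r$ of the $e_i$. By (2), the scores on $T$ therefore add up to at most $2(\dim A+\dim B+\dim C)$.

Put $L=(m-1)(m-2)$. Each bucket lies in $L/2$ triples, so the sum of all scores on all triples is at most $LN$. It suffices to prove the following.

> **Claim.** The total score of each index $i$, over all triples, is at least $L(k-d)+d(k+3d-4)$.

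**Step 3: the score of one index.** Call bucket $a$ a *holder* if $e_i\in V_a$, and let $h$ be the number of holders. On a triple with one, two or three holders, $i$ scores at least $2$, $2+1+1$ or $2+1+3$, respectively. So it always earns a *basic score* of two points per holder in the triple. The basic scores add up to $Lh$.

If $h\ge k-d+1$, this proves the claim. Indeed $d(k+3d-4)\le L$, since $d\le(m-1)/2$ and $k+3d-4\le2(m-2)$.

Now suppose $h\le k-d$. Take $k$ disjoint recovery sets for $i$, of which $u\le h$ are singletons. Then
$$m\ \ge\ u+2(k-u)\ \ge\ 2k-h\ \ge\ k+d\ =\ m .$$
Equality holds throughout. So there are exactly $k-d$ holders, and the other $2d$ buckets form $d$ pairs, each a recovery set for $i$.

Take one of these pairs, with spaces $A,B$, and add a third bucket, with space $C$.

- If the third bucket is one of the $k-d$ holders, then $e_i\in(A+B)\cap C\subseteq D$. The score is $3$, which is one more than the basic score.
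- If it is one of the other $2d-2$ buckets, then the triple has no holder, but $e_i\in S$. The score is at least two more than the basic score.

These triples are all distinct, because a triple cannot contain two disjoint pairs. The total score of $i$ is therefore at least
$$L(k-d)+d\bigl((k-d)+2(2d-2)\bigr)=L(k-d)+d(k+3d-4).$$
This proves the claim and the theorem. ∎

## 3. The bounds (A), (B) and (C)

**Bound (C).** For $d=2$ and $k\ge3$, we have $\varepsilon=\dfrac{2(k+2)}{k(k+1)}$, and
$$\frac{2(k+2)}{k(k+1)}-\frac{4k+16}{3k^2+k+4}=\frac{2(k-2)(k^2-k-4)}{k(k+1)(3k^2+k+4)}>0 .$$

**Bound (B).** Here $2k-m=k-d$ lies between $1$ and $m-2$. Also $k+3d-4\ge m-2$. Hence
$$\varepsilon\ \ge\ \frac d{m-1}\ \ge\ \frac1{m-1}\ \ge\ \binom{m-1}{2k-m}^{-1}.\tag{3}$$
The middle inequality is strict for $d\ge2$.

**Bound (A).** This is essentially the argument of [1]. Any $m-k+1$ buckets contain a recovery set for every $i$, since the other $k-1$ buckets cannot meet $k$ disjoint sets. These buckets therefore span $\mathbb F^n$ and store at least $n$ symbols. Averaging over all choices of $m-k+1$ buckets gives $\frac{m-k+1}{m}N\ge n$.

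**A conjecture of [1].** Section V of [1] conjectures a lower bound for $m=k+d$ with $d$ constant, printed as $(k-1+\Omega(1/k))n$. The leading term must be read as $k-d$, since the first construction of [1] violates the printed version for $d\ge2$. With that reading, Theorem 1 and (3) prove the conjecture:
$$N_P(n,k,k+d)\ge\left(k-d+\frac{d}{k+d-1}\right)n .$$

## 4. The bound is nearly sharp

For $1\le d<k$ with $d\mid k$ and $k\mid n$, the first construction of [1] gives batch array codes with $k+d$ buckets and length $(k-d+d^2/k)n$. The next construction coincides with theirs for $d=1$. For $d\ge2$ it stores less per message symbol, but it needs larger $n$. Its parity checks are sums along axis-parallel lines, in the spirit of the subcube codes of [4].

**Proposition 2.** *Let $1\le d<k$, and let $n$ be a multiple of $n_0=k(k-1)\cdots(k-d+1)$. Over every field,*
$$N_P(n,k,k+d)\le\left(k-d+\frac d{k-d+1}\right)n .$$
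*For $d\le2$, the same bound holds for $N_B$.*

*Proof.* First let $n=n_0$. Label the message symbols by the tuples $t=(t_1,\dots,t_d)$ of distinct elements of $\{1,\dots,k\}$. Use $k$ data buckets and $d$ parity buckets.

- Data bucket $b$ stores every $x_t$ for which $b$ is not an entry of $t$.
- For parity bucket $j$, group together the tuples that agree outside position $j$. Store the sum of the $x_t$ over each group.

Each symbol lies in $k-d$ data buckets, and each group has $k-d+1$ members. So the length is as stated. For larger $n$, encode $n/n_0$ blocks separately into the same buckets. The recovery sets below depend only on the label $t$, and not on the block.

Data bucket $t_j$ stores every term except $x_t$ of the sum in parity bucket $j$ that contains $x_t$. Thus *any data bucket $b$ recovers $x_t$: alone if $b$ is not an entry of $t$, and together with parity bucket $j$ if $b=t_j$.* This gives $k$ disjoint recovery sets for $x_t$.

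Now consider an arbitrary list of $k$ requests. Greedily assign to the first $k-d$ requests distinct data buckets that store them. This is possible because at each step at least $d+1$ data buckets are free, and only $d$ data buckets omit the requested symbol. If $d=1$, the last data bucket and the parity bucket serve the last request.

If $d=2$, two requests and two data buckets $u,v$ remain. A matching between them fails only if both requests need the same parity bucket. If both matchings fail, the two labels must be $(u,v)$ and $(v,u)$.

In that case, since $k\ge3$, an earlier request was assigned some bucket $w\notin\{u,v\}$. Move that request to $u$, where it needs at most one parity bucket. Bucket $v$ and an unused parity bucket then serve one of the last two requests. Bucket $w$ stores the other. ∎

For $n$ as in Proposition 2, the upper and lower bounds on $N_P/n$ differ by
$$\frac d{k-d+1}-\varepsilon=\frac{2d(d-1)(2d-3)}{(k-d+1)(m-1)(m-2)} .$$
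This is $O(k^{-3})$ for fixed $d$. For $d=1$ it is zero, which recovers the exact result of [1]:
$$N_P(n,k,k+1)=N_B(n,k,k+1)=\left(k-1+\frac1k\right)n\qquad(k\ge2,\ k\mid n).$$
For $d=2$, $k\ge3$ and $k(k-1)\mid n$, we obtain
$$k-2+\frac2{k-1}-\frac4{k^3-k}\ \le\ \frac{N_P(n,k,k+2)}n\ \le\ \frac{N_B(n,k,k+2)}n\ \le\ k-2+\frac2{k-1}.$$

## Appendix. The probabilistic existence theorem

Section IV-C of [1] proves the next statement for large prime powers $q$, with the weaker bound $N\le n+64(ks)^{3/2}n^{3/4}\ln n$. That proof adapts an argument of Polyanskaya, Polyanskii and Vorobyev [5], using random subsets of random lines in an affine plane. We keep their greedy decoding and union bound, but independent random subsets suffice in place of the plane.

**Proposition 3.** *Let $n=q^2$ for an integer $q\ge2$. Let $k,s$ be positive integers with $(ks)^{3/2}<n^{1/4}/(32\ln n)$. There is a binary batch array code for $k$ requests with $2\lceil q/s\rceil$ buckets and length*
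$$N\le n+19\,k^{3/2}s^{1/2}n^{3/4}\ln n .$$

*Proof.* Put
$$M=\lceil q/s\rceil,\quad \lambda=k^{3/2}\sqrt M\ln M,\quad r=\lceil16\lambda\rceil+k,\quad p=\frac1{4\sqrt{kM}},\quad g=\sqrt{M/k}.$$
We have $M\le q$, and the hypothesis gives $64k^{3/2}\ln q<\sqrt M$. Hence $M>100k$ and $r\le18\lambda<M$.

We first encode $M$ bits. Choose subsets $S_1,\dots,S_r$ of $\{1,\dots,M\}$, putting each element in each subset independently with probability $p$. Store the $M$ bits and their $r$ sums over these subsets, one symbol per bucket.

Given requests $i_1,\dots,i_k$, choose distinct indices $t_1,\dots,t_k$ in turn. Call the choice of $t_j$ *valid* if $i_j\in S_{t_j}$ and the set $U_j=S_{t_j}\setminus\{i_j\}$ has size at most $g$ and misses $U_1\cup\dots\cup U_{j-1}$. The sum over $S_{t_j}$ and the bits in $U_j$ recover bit $i_j$. So valid choices give disjoint recovery sets.

Fix $j\le k$, requests $i_1,\dots,i_j$, and distinct indices $t_1,\dots,t_{j-1}$. There are at most $kM^{2k-1}$ ways to do this. Condition on any values of $S_{t_1},\dots,S_{t_{j-1}}$ that make the first $j-1$ choices valid. At least $16\lambda$ other indices remain. By a union bound and Markov's inequality, each is independently a valid choice for $t_j$ with probability at least
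$$p\,(1-pkg-pM/g)=p/2 .$$
So none is valid with probability at most $e^{-8p\lambda}=M^{-2k}$. The probability that the greedy procedure can ever get stuck is thus at most $k/M<1$. Fix subsets for which it cannot.

Now split the $n$ message bits into $\lceil n/M\rceil\le2n/M$ blocks of size $M$, padding the last block with zeros that are not stored. Encode every block into the same $M+r$ buckets. Recovery sets depend only on positions within blocks, so this is a batch array code. Add $M-r$ buckets, each holding one zero. Since $q/s\le M\le\sqrt n$,
$$N-n\ \le\ \frac{36\lambda n}{M}+M\ \le\ 18k^{3/2}s^{1/2}n^{3/4}\ln n+\sqrt n ,$$
which gives the stated bound. ∎
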